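\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\RR{\mathbb R}
\newcommand\g{\mathfrak g}
\newcommand\on{\operatorname}
\newcommand\Diff{\on{Diff}}
\newcommand\Hol{\on{Hol}}
\newcommand\hol{\on{hol}}
\newcommand\Ad{\on{Ad}}
\newcommand\GL{\on{GL}}
\newcommand\Lin{\on{Lin}}
\newcommand\supp{\on{supp}}
\newcommand\eq{\mathrm{eq}}
\newcommand\ex{\mathrm{ex}}
\newcommand\eps{\varepsilon}

\title{Lie group extensions as full prequantization extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vizman proved that the abelian extensions of a simply connected regular Lie group are pull-backs of prequantization extensions. We remove all assumptions on the group. We then show that the pull-back is superfluous: an abelian extension with kernel of dimension at least two is isomorphic to the full prequantization extension of a closed nondegenerate vector valued 2--form. In the calculus of Kriegl and Michor this holds for all groups. In Milnor's calculus it holds when the Lie algebra has a continuous norm, and can fail otherwise. For finite dimensional groups we also determine exactly when a one dimensional kernel is possible.
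\end{abstract}

\section{Introduction}

The abelian extensions of a connected infinite dimensional Lie group are governed by Lie algebra cohomology and by the first two homotopy groups \cite{N04}. Prequantization \cite{K70,S70} offers a geometric approach to them. Tuynman and Wiegerinck \cite{TW87} described central extensions by prequantizing invariant 2--forms on the group. Neeb and Vizman \cite{NV03} showed that hamiltonian actions on infinite dimensional prequantizable manifolds give central Lie group extensions, and non-connected groups are treated in \cite[Appendix A]{DJNV}.

Vizman \cite{V} carried this over to abelian extensions. Let $(P,\theta)$ be a principal bundle with connection over $M$, with structure group $A=V/\Gamma$ and curvature $\omega\in\Omega^2(M,V)$. The projectable diffeomorphisms preserving $\theta$ up to an element of $\GL(V)$ form the group $\Diff^{\eq}(P,\theta)^A$ of equi-quantomorphisms. Its identity component gives the prequantization abelian extension
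\begin{equation}\label{pre0}
1\to A\to\Diff^{\eq}(P,\theta)^A_0\to\Diff^{\eq}_{\ex}(M,\omega)\to1.
\end{equation}
By \cite[Theorem 5.2]{V}, a Lie group extension
\begin{equation}\label{ext}
1\to A\to\hat G\to G\to1
\end{equation}
is a pull-back of some extension \eqref{pre0} if $G$ is simply connected and regular.

In Theorem \ref{pull} we prove this for every connected $G$. For non-connected $G$ it remains true with the whole group of equi-quantomorphisms in place of its identity component. The bundle $P$ can be chosen simply connected, so that $\Gamma$ is exactly the period group of $\omega$.

A pull-back may see only a small part of the symmetry of $\omega$. Our main result, Theorem \ref{main}, removes all the remaining symmetry. \emph{If $\dim V\ge2$, there is a closed nondegenerate $V$--valued 2--form $\omega$ with period group $\Gamma$, on a simply connected manifold $M$, such that}
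\[
G\cong\{(\varphi,u)\in\Diff(M)\times\GL(V):\varphi^*\omega=u\cdot\omega\},
\qquad \hat G\cong\Diff^{\eq}(P,\theta)^A.
\]
Thus \eqref{ext} is itself a prequantization extension. The group $G$ need not be connected or regular, and $M$ is finite dimensional when $\hat G$ is. If the Lie algebra of $G$ has a continuous norm, everything is smooth in Milnor's sense. Otherwise smoothness is meant in the sense of \cite{KM97}, and Example \ref{weak} shows that this proviso cannot be omitted. The statement about $\hat G$ also holds for non-abelian regular kernels (Theorem \ref{rigid}).

The bound $\dim V\ge2$ is sharp. By Theorem \ref{one}, a finite dimensional extension with $\dim V=1$ is the full prequantization extension of a nondegenerate form if and only if the Lie algebra of $G$ acts faithfully on $V$. For infinite dimensional $G$ and $\dim V=1$ we obtain only the pull-back statement.

Several ideas in the proofs come from elsewhere. Breaking the unwanted symmetries of a model by passing to a suitable invariant domain is the method used to realize Lie groups as automorphism groups of complex manifolds \cite{BD87,SZ87,W04}. Our model is a version of the canonical polysymplectic form \cite{G87} and of the tautological connection over a bundle of connections \cite{Ga77}. That its symmetries preserve the fibers is a form of B\"acklund's theorem on contact transformations. The domain is built with a renorming theorem of Jarosz \cite{J88}. For $\dim V=1$ we use that the linear type of a weak symplectic form can vary from point to point, an idea going back to Marsden \cite{M72}.

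Sect.~\ref{s2} recalls what we need from \cite{V}, and Sect.~\ref{s3} proves the pull-back theorem. In Sect.~\ref{s4} we construct a connection whose symmetries are determined in Sect.~\ref{s5}. One dimensional kernels are the subject of Sect.~\ref{s6}, and Sect.~\ref{s7} contains examples. Two auxiliary constructions are deferred to the Appendix.

\section{Prequantization extensions}\label{s2}

\paragraph{Conventions.}
Lie groups are modelled on Hausdorff locally convex spaces and are smooth in Milnor's sense, as in \cite{N04}. Finite dimensional manifolds are second countable, and simply connected spaces are connected. Principal actions are left actions, and $\zeta_X$ is the fundamental vector field of a Lie algebra element $X$. The logarithmic derivatives $\delta^lh=h^{-1}dh$ and $\delta^rh=dh\,h^{-1}$ satisfy
\begin{equation}\label{leib}
\delta^l(h_1h_2)=\delta^lh_2+\Ad_{h_2}^{-1}\delta^lh_1,\qquad
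\delta^r(h_1h_2)=\delta^rh_1+\Ad_{h_1}\delta^rh_2.
\end{equation}

In a Lie group extension \eqref{ext}, the projection $k\mapsto\bar k$ is a smooth principal $A$--bundle. We write $V,\hat\g,\g$ for the three Lie algebras and put $b_k=\Ad_k|_V$ for $k\in\hat G$. As in \cite{V}, an \emph{abelian extension} has kernel $A=V/\Gamma$, with $V$ Mackey complete and $\Gamma$ discrete. In this case $b$ factors through $G$, with derivative $\dot b$.

A map is \emph{conveniently smooth} if it takes smooth curves to smooth curves \cite{KM97}. When we use this weaker notion, manifolds carry the final topology with respect to smooth curves, homotopies are smooth, and $\GL(V)$ consists of the linear diffeomorphisms of $V$.

\paragraph{Equi-quantomorphisms.}
Let $A=V/\Gamma$, and let $q:P\to M$ be a principal $A$--bundle over a connected manifold, with connection $\theta$, curvature $\omega$ and holonomy $\hol$. Put
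\begin{align*}
\Diff^{\eq}(P,\theta)^A&=\{\psi\in\Diff(P)\text{ projectable}:\psi^*\theta=u\cdot\theta\text{ for some }u\in\GL(V)\},\\
\Diff^{\eq}(M,\omega)&=\{(\varphi,u)\in\Diff(M)\times\GL(V):\varphi^*\omega=u\cdot\omega\}.
\end{align*}
Let $\Hol^{\eq}(M,\omega)$ be the subgroup of those $(\varphi,u)$ for which $u$ induces an automorphism $\bar u$ of $A$ with $\hol(\varphi\circ\ell)=\bar u(\hol\ell)$ for all loops $\ell$. By \cite[Theorem 4.9]{V}, the map $\psi\mapsto(q_*\psi,u)$ gives an exact sequence
\begin{equation}\label{pre}
1\to A\to\Diff^{\eq}(P,\theta)^A\to\Hol^{\eq}(M,\omega)\to1,
\end{equation}
which we call the \emph{full prequantization extension}. The lifts of $(\varphi,u)$ are defined by parallel transport, so this holds for both notions of smoothness. Smooth paracompactness of $M$ is assumed in \cite{V} in order to obtain $(P,\theta)$ from $\omega$. Our bundles are constructed directly, and we do not require it.

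The group $\Diff^{\eq}_{\ex}(M,\omega)$ in \eqref{pre0} is the identity component of the kernel of a flux cocycle on $\Diff^{\eq}(M,\omega)_0$, with values in $H^1(P,V)/H^1(P,\Gamma)$.

\begin{lemma}\label{sc}
If $P$ is simply connected, then $M$ is simply connected, the period group of $\omega$ is $\Gamma$, and
\[
\Hol^{\eq}(M,\omega)=\Diff^{\eq}(M,\omega),\qquad
\Diff^{\eq}_{\ex}(M,\omega)=\Diff^{\eq}(M,\omega)_0.
\]
\end{lemma}

\begin{proof}
Since $A$ is connected, loops in $M$ lift to loops in $P$, so they are contractible. For each 2--chain $\sigma$ we have $\hol(\partial\sigma)=\exp(-\int_\sigma\omega)$, hence the periods lie in $\Gamma$. For $\gamma\in\Gamma$, the loop $t\mapsto\exp(t\gamma)y$ bounds a disc in $P$. It projects to a sphere with period $\gamma$, by Stokes' theorem.

If $\varphi^*\omega=u\cdot\omega$, then $u$ maps the period group $\Gamma$ onto itself. Every loop bounds a disc, so the holonomy formula gives $(\varphi,u)\in\Hol^{\eq}(M,\omega)$. Finally, the flux cocycle vanishes because $H^1(P,V)=0$.
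\end{proof}

We say that $(P,\theta)$ \emph{realizes} the abelian extension \eqref{ext} if the principal action extends to a smooth action of $\hat G$ which defines an isomorphism $\hat G\to\Diff^{\eq}(P,\theta)^A$. Then \eqref{ext} is isomorphic to \eqref{pre}. Evaluation on vertical vectors shows that necessarily $k^*\theta=b_k\cdot\theta$.

\section{Group extensions as pull-backs}\label{s3}

Fix an extension \eqref{ext}, for the moment with arbitrary kernel. Proposition \ref{bundle} in the Appendix provides:
\begin{itemize}
\item a principal $\hat G$--bundle $x:Q\to B$ with $Q$ simply connected, where $B$ is open in a Hilbert space $H$ of dimension at least 2;
\item open sets $O_0,\dots,O_3\subset B$ and smooth maps $k_c:x^{-1}(O_c)\to\hat G$ with $k_c(ky)=k\,k_c(y)$;
\item smooth functions $\chi_c\ge0$ on $B$ with $\supp\chi_c\subset O_c$ and $\sum\chi_c^2=1$, such that $\chi_0=1$ on an open ball $B_0$.
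\end{itemize}
If $\hat G$ is finite dimensional, so is $H$. If $V$ is infinite dimensional, we multiply $Q$ and $B$ by a Hilbert space, so that $H$ contains an orthonormal set as large as a Hamel basis of $V$.

A local section of $\hat G\to G$ yields a continuous projection $p:\hat\g\to V$. We define
\[
\theta_0=\sum_c\chi_c^2\,b_{k_c}\,p(\delta^lk_c)\in\Omega^1(Q,V),\qquad
\mu=\sum_c\chi_c^2\,\delta^r\bar k_c\in\Omega^1(Q,\g).
\]
Thus $\theta_0$ is glued from copies of the equivariant form $p^{\eq}$ on $\hat G$ used in \cite{V}.

\begin{lemma}\label{forms}
\begin{enumerate}
\item[(a)] $k^*\theta_0=b_k\cdot\theta_0$ for $k\in\hat G$, and $\theta_0(\zeta_v)=v$ for $v\in V$.
\item[(b)] $(\theta_0,\mu,dx):T_yQ\to V\times\g\times H$ is bijective for all $y\in Q$.
\item[(c)] Let $h:Q\to\hat G$ be smooth and $\psi_h(y)=h(y)y$. Then $\psi_h^*\mu=\Ad_{\bar h}(\mu+\delta^l\bar h)$. If $h$ takes values in $A$, then $\psi_h^*\theta_0=b_h\cdot\theta_0+\delta^rh$.
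\end{enumerate}
\end{lemma}

\begin{proof}
For $X\in\hat\g$ we have $\delta^rk_c(\zeta_X)=X$ and $\delta^lk_c(\zeta_X)=\Ad_{k_c}^{-1}X$. Hence $\theta_0(\zeta_v)=v$, and $\mu(\zeta_X)$ is the image of $X$ in $\g$. This gives (b). The remaining formulas follow from the equivariance of $k_c$ and \eqref{leib}.
\end{proof}

\begin{theorem}\label{pull}
Every abelian extension of an arbitrary Lie group $G$ is a pull-back of a full prequantization extension \eqref{pre}, with $P$ simply connected and with period group $\Gamma$. If $G$ is connected, it is also a pull-back of \eqref{pre0}.
\end{theorem}

\begin{proof}
Take $(P,\theta)=(Q,\theta_0)$ and $M=Q/A$, and apply Lemma \ref{sc}. By Lemma \ref{forms}(a), $\theta$ is a principal connection and $\hat G$ acts by equi-quantomorphisms. We obtain a morphism of extensions from \eqref{ext} to \eqref{pre} which is the identity on $A$. By the five lemma, $\hat G$ is isomorphic to the pull-back along $G\to\Hol^{\eq}(M,\omega)$.

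The manifold structure of this pull-back is that of the bundle $o^*P$, where $o:G\to M$ is the orbit map of a point $q(y_0)$ \cite[proof of Theorem 5.1]{V}. Our isomorphism is then $k\mapsto(\bar k,ky_0)$. This is a morphism of principal $A$--bundles over $G$, hence a diffeomorphism. If $G$ is connected, so is $\hat G$, and the morphism takes values in \eqref{pre0}.
\end{proof}

\section{A rigid connection}\label{s4}

We keep the notation of Sect.~\ref{s3}, with an arbitrary kernel such that $V\neq0$. We enlarge $Q$ twice, and then remove a closed set.

\paragraph{An invariant coframe.}
For $y\in Q$ define $j_y:\g\to\g^4$ and $r_y:\g^4\to\g$ by
\[
j_y(X)=\big(\chi_c\Ad_{\bar k_c(y)}^{-1}X\big)_c,\qquad
r_y(Y)=\sum_c\chi_c\Ad_{\bar k_c(y)}Y_c,
\]
where $\chi_c$ is evaluated at $x(y)$. Then $r_yj_y=1$, $j_{ky}=j_y\Ad_{\bar k}^{-1}$ and $r_{ky}=\Ad_{\bar k}r_y$. So $\Pi=j_yr_y$ is a projection onto $j_y(\g)$ which depends only on $x(y)$. Let
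\[
R=\{(y,Y)\in Q\times\g^4:\Pi Y=0\}.
\]
Where $\chi_c\ne0$, the equivalent equation $r_y(Y)=0$ can be solved for $Y_c$. Hence $R$ is a vector bundle over $Q$ with fiber $\g^3$. We identify $Q$ with its zero section, let $\hat G$ act on $R$ through $y$, and regard maps and forms on $Q$ as defined on $R$. With $E=H\times\g^4$, put
\[
\kappa=\big(dx,\ j\mu+(1-\Pi)dY\big)\in\Omega^1(R,E).
\]
This form is $\hat G$--invariant and vanishes on $\zeta_v$ for $v\in V$. For a tangent vector $(\dot y,\dot Y)$ of $R$, the component $\Pi\dot Y$ is determined by $\dot y$, while $(1-\Pi)\dot Y$ is arbitrary. By Lemma \ref{forms}(b),
\begin{equation}\label{frame}
(\theta_0,\kappa):T_wR\to V\times E\quad\text{is bijective for all }w\in R.
\end{equation}

\paragraph{The tautological connection.}
Lemma \ref{spaces} in the Appendix provides locally convex spaces $F\subset E'$ and $L\subset\Lin(E,V)$ with the following properties.
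\begin{enumerate}
\item[(L1)] $F$ separates the points of $E$ and contains $H'$, with continuous inclusion. For $0\ne v\in V$, the map $f\mapsto f\otimes v$ is a closed embedding of $F$ into $L$.
\item[(L2)] The evaluation $L\times E\to V$ and the action $(k,\xi)\mapsto b_k\circ\xi$ of $\hat G$ on $L$ are smooth.
\item[(L3)] $F$ has a continuous norm $|\cdot|$ whose only bijective linear isometries are $\pm1$.
\end{enumerate}
In finite dimensions $F=E'$ and $L=\Lin(E,V)$. If $\g$ has no continuous norm, then ``smooth'' means conveniently smooth, in (L2) and until the end of Sect.~\ref{s5}.

Let $\hat G$ act diagonally on $R\times L$, and define at the point $(w,\xi)$
\begin{equation}\label{theta}
\theta=\theta_0+\xi\circ\kappa.
\end{equation}
Then $k^*\theta=b_k\cdot\theta$ and $\theta(\zeta_v)=v$. Over $O_c$, every invariant open subset of $R\times L$ is the product of $\hat G$ with its slice $\{k_c=1\}$. So such a subset is a principal $A$--bundle with connection $\theta$, and $G$ acts principally on its base.

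\begin{lemma}\label{back}
The restriction of $d\theta$ to $\ker\theta$ is nondegenerate. Let $S$ be the set of all $\tau\in\ker\theta$, at a given point, for which $i_\tau d\theta:\ker\theta\to V$ has rank at most one. If $\dim V\ge2$, the $d\theta$--orthogonal of $S$ in $\ker\theta$ is the tangent space to the fiber $L$.
\end{lemma}

\begin{proof}
By \eqref{frame}, $(\kappa,d\xi)$ identifies $\ker\theta$ with $E\times L$, and the tangent space to the fiber with $0\times L$. From \eqref{theta},
\[
d\theta\big((e,\eta),(e',\eta')\big)=\eta(e')-\eta'(e)+\beta(e,e')
\]
for some alternating map $\beta$. If $e\ne0$, then pairing $(e,\eta)$ with the vectors $(0,f\otimes v)$ gives every element of $V$. A vector $(0,\eta)$ is in the kernel only if $\eta=0$. This proves nondegeneracy. For $\dim V\ge2$ it also shows $S\subset0\times L$. Since $S$ contains all vectors $(0,f\otimes v)$, its orthogonal is $0\times L$.
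\end{proof}

\paragraph{Removing a closed set.}
Let $(v_i)$ be a Hamel basis of $V$. By the choice of $H$ there are open balls $W_i$, one for each $v_i$, with closures in $B_0$ and with mutual distances bounded away from zero. Let $\Delta$ be the union of their closures, and put
\[
W'_c=\{\chi_c>0\}\setminus\Big(\Delta\cup\bigcup_{c'<c}\supp\chi_{c'}\Big),\qquad c=0,\dots,3.
\]
We call the sets $W_i$ and $W'_c$ \emph{tiles}. They are open, disjoint and form a locally finite family. Their union is dense in $B$: a nonempty open set which misses all $W_i$ meets $W'_c$, for the least $c$ such that $\chi_c$ does not vanish identically on it.

Fix $0\neq v_*\in V$. Over the closure $\overline W\subset B$ of each tile $W$ we have an equivariant map $\nu_W$ to $V\setminus\{0\}$, given by
\[
\nu_{W_i}(y)=b_{k_0(y)}v_i,\qquad\nu_{W'_c}(y)=b_{k_c(y)}v_*.
\]
Over the union of the open tiles these combine to a single map $\nu$.

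Fix a unit vector $e_0\in H$, and define an injective map $z:B\to H'\subset F$ by
\[
z(x)=\eps\Big\langle3e_0+\frac{x}{1+\|x\|},\ \cdot\ \Big\rangle,
\]
with $\eps>0$ so small that $|2z(x)|<1$ for all $x$. For $w\in R$ let $z_w=z(x(w))$ if $w\in Q$, and $z_w=2z(x(w))$ otherwise. Put
\[
C_w=\{f\in F:|f|\ge1\}\cup\{tz_w:t\ge1\}.
\]

\begin{lemma}\label{spike}
If an affine bijection of $F$ maps $C_w$ onto $C_{w'}$, then it is the identity, $x(w)=x(w')$, and $w\in Q$ if and only if $w'\in Q$.
\end{lemma}

\begin{proof}
Since $\dim F\ge2$, the convex hull of $F\setminus C_w$ is the open unit ball. So the map preserves this ball and fixes its unique center of symmetry. It is therefore a linear isometry, equal to $\pm1$ by (L3), and $\pm z_w=z_{w'}$. The number $z_w(e_0)$ lies in $(2\eps,4\eps)$ for $w\in Q$ and in $(4\eps,8\eps)$ otherwise. Together with the injectivity of $z$, this gives all three claims.
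\end{proof}

The set $\{(w,f):f\in C_w\}$ is closed in $R\times F$, being the union of the three closed sets
\[
\{|f|\ge1\},\qquad\{f\in[2,\infty)z(x(w))\},\qquad\{w\in Q,\ f\in[1,\infty)z(x(w))\}.
\]
By (L1), (L2) and the local finiteness of the tiles, the $\hat G$--invariant set
\[
Z=\bigcup_W\big\{(w,f\otimes\nu_W(w)):x(w)\in\overline W,\ f\in C_w\big\}
\]
is closed in $R\times L$. We define
\begin{equation}\label{P}
P=(R\times L)\setminus Z.
\end{equation}
Each fiber $P_w\subset L$ is star-shaped about $0$. Hence $P$ deformation retracts onto $R$, and then onto $Q$. In particular $P$ is simply connected.

\section{Group extensions as symmetry groups}\label{s5}

\begin{theorem}\label{rigid}
Let \eqref{ext} be a Lie group extension whose kernel $A$ is abelian or regular, with $\dim V\ge2$. Let $(P,\theta)$ be the principal $A$--bundle with connection given by \eqref{theta} and \eqref{P}. If $\psi\in\Diff(P)$ and $u\in\GL(V)$ satisfy $\psi^*\theta=u\cdot\theta$, then $\psi$ is the action of a unique $k\in\hat G$, and $u=b_k$.
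\end{theorem}

\begin{proof}
Uniqueness holds because the action is free.

\emph{Step 1: $\psi$ is affine on the fibers of $P\to R$.}
The map $\psi$ preserves $\ker\theta$, and $\psi^*d\theta=u\cdot d\theta$. By Lemma \ref{back} it preserves the tangent spaces to the fibers $P_w$. These fibers are connected, and the same applies to $\psi^{-1}$. Thus
\[
\psi(w,\xi)=(\phi(w),\Phi_w(\xi)),
\]
with $\phi\in\Diff(R)$ and diffeomorphisms $\Phi_w:P_w\to P_{\phi(w)}$. At $w$, the equation $\psi^*\theta=u\cdot\theta$ reads
\begin{equation}\label{e1}
\phi^*\theta_0+\Phi_w(\xi)\circ\phi^*\kappa=u\circ\theta_0+u\circ\xi\circ\kappa.
\end{equation}
The derivative $D_w$ of $\Phi_w$ at $0$ is a linear bijection of $L$. Differentiating \eqref{e1} gives
\begin{equation}\label{e2}
(D_w\eta)\circ\phi^*\kappa=u\circ\eta\circ\kappa,\qquad\eta\in L.
\end{equation}
Since $\phi^*\kappa$ maps $T_wR$ onto $E$, these equations imply $\Phi_w(\xi)=\Phi_w(0)+D_w\xi$.

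\emph{Step 2: $\phi$ preserves $x$, $Q$ and $\kappa$.}
The points $w$ such that both $x(w)$ and $x(\phi(w))$ lie in tiles form an open dense subset $R^\circ$ of $R$. For $w\in R^\circ$, the affine bijection $\Phi_w(0)+D_w$ of $L$ maps
\[
L\setminus P_w=C_w\otimes\nu(w)\quad\text{onto}\quad C_{\phi(w)}\otimes\nu(\phi(w)).
\]
The affine hulls of these sets are $F\otimes\nu(w)$ and $F\otimes\nu(\phi(w))$. Lemma \ref{spike} gives
\[
\Phi_w(0)=0,\qquad D_w(f\otimes\nu(w))=f\otimes\nu(\phi(w)),\qquad x(\phi(w))=x(w).
\]
By continuity, the first and third identities hold for all $w$. In particular $R^\circ$ is the full preimage of the tiles, so $R^\circ\cap Q$ is dense in $Q$. The last claim of Lemma \ref{spike} then yields $\phi(Q)\subset Q$. For $w\in R^\circ$, equation \eqref{e2} becomes
\[
(f\circ\phi^*\kappa)\otimes\nu(\phi(w))=(f\circ\kappa)\otimes u\nu(w),\qquad f\in F.
\]
For $0\ne f\in H'$ both scalar factors equal $f\circ dx\ne0$, so $\nu(\phi(w))=u\nu(w)$. Now let $f$ be arbitrary and use (L1). With continuity and \eqref{e1} we obtain
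\begin{equation}\label{e3}
\phi^*\kappa=\kappa,\qquad\phi^*\theta_0=u\cdot\theta_0,\qquad\nu\circ\phi=u\circ\nu.
\end{equation}

\emph{Step 3: the restriction to $Q$.}
Since $\phi$ preserves $x$, we have $\phi(y)=h(y)y$ on $Q$, with $h:Q\to\hat G$ smooth. Let $s:B_0\to Q$ be the section with $k_0\circ s=1$, and fix $y_0\in s(B_0)$. After composing $\psi$ with an element of $\hat G$, we may assume $h(y_0)=1$. It remains to prove that $u=1$ and that $\psi$ is the identity.

On $Q$ we have $\kappa=(dx,j\mu)$, and Lemma \ref{forms}(c) gives $\phi^*(j\mu)=j(\mu+\delta^l\bar h)$. By \eqref{e3}, $\delta^l\bar h=0$. As $Q$ is connected, $\bar h=1$. So $h$ takes values in $A$, and
\begin{equation}\label{e4}
\delta^rh+b_h\cdot\theta_0=u\cdot\theta_0.
\end{equation}
Since $\chi_0=1$ on $B_0$, we have $s^*\theta_0=0$. Hence $h\circ s=1$ by \eqref{e4}. The last identity in \eqref{e3}, at a point of $s(W_i)$, now says $v_i=uv_i$. Therefore $u=1$.

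If $A$ is abelian, \eqref{e4} reduces to $\delta^rh=0$, so $h=1$. If $A$ is regular, take a path $y(t)$ in $Q$ starting at $y_0$, and a path $a(t)$ in $A$ with $\delta^ra=\theta_0(\dot y)$. By \eqref{leib} and \eqref{e4}, the paths $h(y(t))a(t)$ and $a(t)$ have the same right logarithmic derivative. They start at the same point, so they coincide. Again $h=1$.

\emph{Step 4: conclusion.}
For $(y,Y)\in R$ write $\phi(y,tY)=(y(t),Y(t))$. This curve starts at $(y,0)$, and $x$ and $\Pi$ are constant along it. By \eqref{e3},
\[
\theta_0(\dot y)=0,\qquad j\mu(\dot y)+\dot Y=Y.
\]
Since $Y$ and $\dot Y$ lie in $\ker\Pi$, we get $\mu(\dot y)=0$ and $\dot Y=Y$. By Lemma \ref{forms}(b), $\dot y=0$. So $\phi$ is the identity. Finally \eqref{e2} gives $D_w=1$, and $\psi$ is the identity.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be any Lie group, and let \eqref{ext} be an abelian extension with $A=V/\Gamma$ and $\dim V\ge2$. There is a simply connected manifold $M$ with a closed nondegenerate form $\omega\in\Omega^2(M,V)$ of period group $\Gamma$, and a principal $A$--bundle $(P,\theta)$ with curvature $\omega$, which realizes \eqref{ext} as
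\[
1\to A\to\Diff^{\eq}(P,\theta)^A\to\Diff^{\eq}(M,\omega)\to1.
\]
For connected $G$ this sequence coincides with \eqref{pre0}.

In general these data are conveniently smooth. If $\g$ has a continuous norm, they are smooth in Milnor's sense, and $M$ is finite dimensional, Banach or Fr\'echet whenever $\hat G$ is.
\end{theorem}

\begin{proof}
Take $P$ as in \eqref{P} and $M=P/A$. Theorem \ref{rigid} gives $\hat G\cong\Diff^{\eq}(P,\theta)^A$, and $\omega$ is nondegenerate by Lemma \ref{back}. As $P$ is simply connected, Lemma \ref{sc} gives the claims about $\pi_1(M)$, the periods and the quotient group. If $G$ is connected, the groups in the sequence equal their identity components, so it is \eqref{pre0} by the same lemma. The model space of $M$ is $E\times L$, and the last assertion follows from Lemma \ref{spaces}.
\end{proof}

\section{One dimensional kernel}\label{s6}

For $V=\RR$, functions of a hamiltonian generate new symmetries. For finite dimensional groups this turns out to be the only obstruction.

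\begin{theorem}\label{one}
Let \eqref{ext} be a finite dimensional abelian extension with $V=\RR$. It is realized by a bundle with nondegenerate curvature if and only if $\dot b:\g\to\RR$ is injective. The base can then be chosen to be a simply connected separable Hilbert manifold. It is never of finite positive dimension.
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $(P,\theta)$ be such a realization. There cannot be infinitely many disjoint sets $U_n\subset P$ and points $y_n\in U_n$ such that the elements of $\hat G$ fixing $P\setminus U_n$ pointwise move $y_n$ to uncountably many points. Indeed, let $K_n\subset\hat G$ be the closed subgroup fixing the complement of $U_1\cup\dots\cup U_n$ pointwise. Then $K_{n-1}$ would have uncountable index in $K_n$, so $\dim K_n>\dim K_{n-1}$ for all $n$.

This excludes $0<\dim M<\infty$. One takes the flows of the infinitesimal quantomorphisms of bump functions with disjoint supports, and points $y_n$ over their maxima.

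Suppose that $X\in\hat\g\setminus V$ satisfies $\dot b(X)=0$. The abelian group $\exp(\RR X+V)$ preserves $\theta$ and the function $J=\theta(\zeta_X)$, and $dJ=-i_{\zeta_X}d\theta$. By the exactness of \eqref{pre}, $X$ acts nontrivially on $M$. As $\omega$ is nondegenerate, $J$ is not constant. Let $v$ be the element $1\in V$. For $f\in C^\infty(\RR)$ put
\[
\psi_f(y)=\exp\big(f'(J)X+(f(J)-Jf'(J))v\big)\,y,\qquad J=J(y).
\]
This is a bundle automorphism with inverse $\psi_{-f}$, and
\[
\psi_f^*\theta=\theta+J\,d(f'(J))+d\big(f(J)-Jf'(J)\big)=\theta.
\]
So $\psi_f\in\hat G$. Choose disjoint open intervals $I_n\subset J(P)$, functions $f_n$ with compact support in $I_n$ and maximum $1$, and points $y_n$ with $f_n(J(y_n))=1$. Then $\psi_{tf_n}$ is the identity outside $U_n=J^{-1}(I_n)$ and maps $y_n$ to $\exp(tv)y_n$. This is a contradiction.

\emph{Sufficiency.} Let $(P_1,\theta_1)$ be $R\times L$ with the form \eqref{theta}. It is simply connected. By Lemma \ref{back} its base $(M_1,\omega_1)$ is symplectic, of some finite dimension $d$. Put
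\[
M=M_1\times\ell^2\times\ell^2,\qquad P=P_1\times\ell^2\times\ell^2,
\]
and let $k\in\hat G$ act on the new factors by $(s,t)\mapsto(s,b_kt)$. The action of $G$ on $M_1$ is principal, so each $(M_1\times\RR^l\times\RR^l)/G$ is a manifold and embeds in a Euclidean space. Hence there are smooth invariant functions $f_j:M\to[1,2]$, $j\ge1$, which separate the $G$--orbits, such that $f_j$ depends only on $m_1\in M_1$ and on the $s_l,t_l$ with $l<j$. We arrange that each of them occurs infinitely often in the sequence.

Fix a Riemannian metric on $M_1$ and an exhaustion by compact sets $\Sigma_j$. Choose $0=N_0<N_1<\dots\to\infty$ inductively, so that $\eps_j=e^{-N_jf_j}$ and its derivatives up to order $j$ are bounded by
\begin{equation}\label{small}
2^{-j}e^{-2N_{j-1}}\quad\text{on}\quad\{m_1\in\Sigma_j,\ \|s\|,\|t\|\le j\}.
\end{equation}
Put $S_j=\eps_js_j$ and $T_j=\eps_jt_j$. By \eqref{small}, $\Psi(m_1,s,t)=(m_1,S,T)$ is a smooth map $M\to M$. The connection $\theta=\theta_1+\sum T_j\,dS_j$ satisfies $k^*\theta=b_k\theta$. Its curvature is $\omega=\Psi^*\Omega$, where $\Omega=\omega_1+\sum dt_j\wedge ds_j$.

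Fix $m\in M$, and represent bilinear forms on $T_mM=\RR^d\oplus\RR^2\oplus\RR^2\oplus\cdots$ by operators. Let $D$ be the block diagonal operator with entries $1,\eps_1(m),\eps_2(m),\dots$. Then $T_m\Psi=(1+C)D$, where the $j$th block row of $C$ is $(s_j,t_j)\,d\eps_j\circ D^{-1}$. It involves only earlier blocks and has norm $O(2^{-j})$ by \eqref{small}. So $C$ is compact and strictly lower triangular. Thus $1+C$ is injective, hence invertible. Consequently
\[
\omega_m=D\,\Omega'D,\qquad\Omega'=(1+C)^*\Omega(1+C),
\]
with $\Omega'$ invertible and $\Omega'-\Omega$ compact. In particular $\omega_m$ is nondegenerate.

Let $\sigma_n$ be the $n$th singular value of $\omega_m$, that is, its distance to the operators of rank less than $n$. Let $f$ be one of our functions, and let $j\to\infty$ through the indices with $f_j=f$. We claim that, with positive constants independent of $j$,
\begin{equation}\label{sing}
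c_1\eps_j(m)^2\le\sigma_{d+2j}\le c_2N_j^2\eps_j(m)^2.
\end{equation}
Let $\pi_j$ be the projection onto the first $d+2j$ coordinates. It commutes with $\Omega$, and $\Omega+\pi_j(\Omega'-\Omega)\pi_j\to\Omega'$ in norm. So the compressions $\pi_j\Omega'\pi_j$ have uniformly bounded inverses for large $j$. By \eqref{small}, the smallest entry of $D$ on the range of $\pi_j$ is $\eps_j(m)$. This gives the lower bound. For the upper bound, note that $\omega_1+\sum_{l<j}dT_l\wedge dS_l$ has rank less than $d+2j$. At $m$, the norms of $dS_j$ and $dT_j$ are $O(N_j\eps_j(m))$. For $l>j$, those of $dS_l$ and $dT_l$ are $O(2^{-l}\eps_j(m))$ by \eqref{small}. This proves \eqref{sing}, and hence
\[
f(m)=-\lim_j\frac{\log\sigma_{d+2j}}{2N_j}.
\]

Now let $(\varphi,u)\in\Diff^{\eq}(M,\omega)$. Since $T_m\varphi$ is a bounded isomorphism, the singular values of $\omega_m$ and $\omega_{\varphi(m)}$ agree up to bounded factors. So $f_j\circ\varphi=f_j$ for all $j$, and $\varphi(m)=g(m)m$ for a smooth map $g:M\to G$. On the subspace $\ker T_mg$, of codimension at most one, $\varphi^*\omega$ equals $b_{g(m)}\omega$, and $\omega$ is not zero there. Thus $b_{g(m)}=u$ for all $m$. Since $\dot b$ is injective, $g$ is constant. Hence $G\cong\Diff^{\eq}(M,\omega)$, and the exactness of \eqref{pre} gives $\hat G\cong\Diff^{\eq}(P,\theta)^A$.
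\end{proof}

\section{Examples}\label{s7}

\begin{example}
The supremum norm is a continuous norm on the vector fields of a compact manifold. So the extensions of $\Diff_+(S^1)$ by modules of densities, and the extension of $\Diff(S^2)$ by $\Omega^2(S^2)$, considered in \cite[Sect.~7]{V}, are full prequantization extensions of Fr\'echet manifolds.

Theorem \ref{main}, applied to $\RR^2\times G$, also shows that every Lie group with a continuous norm on its Lie algebra is the group of all diffeomorphisms preserving some pair of closed real 2--forms.
\end{example}

\begin{example}
The extension $\on{SO}(2)\to\on{O}(2)\to\mathbb Z/2$ is not a pull-back of \eqref{pre0}, because $\Diff^{\eq}_{\ex}(M,\omega)$ acts trivially on $\Gamma$. So non-connected groups do require \eqref{pre}. By Theorem \ref{one}, this extension is realized over a weak symplectic Hilbert manifold, as is every extension of a countable group by the circle.

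The three dimensional real Heisenberg group, viewed as a central extension of $\RR^2$, has no realization with nondegenerate curvature. The complex Heisenberg group, with $A=\mathbb C$, has a finite dimensional one.
\end{example}

\begin{example}\label{weak}
Let $G$ be $\ell^2$ with its weak topology, a contractible regular abelian Lie group. In Milnor's calculus, the extension $\hat G=\RR^2\times G$ has no realization with nondegenerate curvature.

Suppose that $(P,\theta)$ is one. In a chart of $P$, the map
\[
(X,y,\tau)\mapsto\big(\theta_y(\zeta_X),\ d\theta_y(\zeta_X,\tau)\big)\in\RR^4,\qquad X\in G,
\]
is continuous, hence bounded near $(0,y_0,0)$. Every neighbourhood of $0$ in $G$ contains a closed subspace of finite codimension. By linearity the map vanishes for $X$ in such a subspace $G_1$ and for $y$ in a neighbourhood $U$ of $y_0$. Nondegeneracy gives $\zeta_X|_U=0$ for $X\in G_1$. So on the open set $\hat GU$ the action of $G$ factors through $G/G_1$.

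Let $G^\sharp\supset G$ be the algebraic dual of $G'=\ell^2$. Its elements define compatible elements of all the quotients $G/G_1$, so $G^\sharp$ acts on $P$ by automorphisms preserving $\theta$. This gives a homomorphism $G^\sharp\to\hat G$, which is necessarily $\mathbb Q$--linear. Hence each $Y\in G^\sharp$ generates the same vector field on $M$ as some $X\in G$. So $Y$ and $X$ agree on the span $\Lambda\subset G'$ of the functionals $X\mapsto\alpha(\zeta_X(m))$, where $m\in M$ and $\alpha\in(T_mM)'$. Thus every linear functional on $\Lambda$ is bounded for the norm of $\ell^2$, and $\dim\Lambda<\infty$. But $G$ acts faithfully on $M$, so $\Lambda$ separates the points of $G$, a contradiction.
\end{example}

\section{Appendix}

\subsection{Simply connected principal bundles}

\begin{proposition}\label{bundle}
For every Lie group $\hat G$ there exist data $H,B,Q,O_c,k_c,\chi_c$ as listed at the beginning of Sect.~\ref{s3}. If $\pi_0(\hat G)$ and $\pi_1(\hat G)$ are countable, $H$ can be chosen finite dimensional.
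\end{proposition}

\begin{proof}
Take a connected simplicial complex of dimension at most 2 with fundamental group $\pi_0(\hat G)$. After barycentric subdivision its vertices have colours $0,1,2$, distinct within each simplex. We order the vertices of a simplex by colour. Over the open stars, the universal cover has constant transition functions in $\pi_0(\hat G)$. Lift them to elements $k_{ij}\in\hat G$ for the edges $i<j$. For each triangle $i<j<l$ choose a smooth curve $\gamma_{ijl}:\RR\to\hat G$, equal to $k_{il}$ on $(-\infty,1]$ and to $k_{ij}k_{jl}$ on $[2,\infty)$.

For each class in $\pi_1(\hat G)$, attach at a vertex of colour $0$ the boundary of a tetrahedron with colours $0,1,2,3$. On it put $k_{ij}=1$, let $\gamma_{013}$ represent the given class, and let the other three curves be constant. Call the resulting complex $X$ and its set of vertices $I$.

For $x\in H=\ell^2(I)$ put $\sigma(x)=\{i:x_i\ge1\}$. Then $\sigma(x')\subset\sigma(x)$ for $x'$ near $x$. So
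\[
B=\{x:\sigma(x)\text{ is a simplex of }X\text{ and }x_i>2\text{ for some }i\}
\]
is open, and the sets $U_i=\{x\in B:x_i>2\}$ form a locally finite cover. For $i<l$ and $x\in U_i\cap U_l$ put
\[
\tilde k_{il}(x)=\begin{cases}\gamma_{ijl}(x_j)&\text{if }\sigma(x)=\{i<j<l\},\\ k_{il}&\text{otherwise.}\end{cases}
\]
Locally this function is either constant or equal to $\gamma_{ijl}(x_j)$, so it is smooth. On $U_i\cap U_j\cap U_l$ we have $\tilde k_{ij}\tilde k_{jl}=\tilde k_{il}$. Let $Q\to B$ be the principal bundle defined by this cocycle.

Choose a smooth nondecreasing function $\eta\ge0$, positive exactly on $(2,\infty)$. Define $\rho:B\to X$ and $\iota:X\to B$ in barycentric coordinates by
\[
\rho_i(x)=\frac{\eta(x_i)}{\sum_j\eta(x_j)},\qquad\iota(t)=9t.
\]
The map $\rho\iota$ preserves each simplex. The segment from $x$ to $\iota\rho(x)$ stays in $B$, because $\rho(x)$ is supported in $\sigma(x)$ and $\rho_i(x)\ge1/3$ for a largest coordinate $x_i$. So $\rho$ is a homotopy equivalence. The quotient $Q/\hat G_0$ is the pull-back by $\rho$ of the universal cover of $X$, hence simply connected.

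Each attached tetrahedron is cut into two discs by the circle $t_3=1/3$. The map $\iota$ takes one disc into $U_3$, and the other into $U_0\cup U_1\cup U_2$, where the transition functions are $1$. The clutching function is $\gamma_{013}(9t_1)$ on the face $013$ and $1$ elsewhere. Thus the boundary map $\pi_2(B)\to\pi_1(\hat G)$ is onto. By the homotopy sequence of $Q\to Q/\hat G_0$, the space $Q$ is simply connected.

Let $O_c$ be the union of the $U_i$ of colour $c$. It is a disjoint union, so $Q$ is trivial over it, which gives $k_c$. The sum of the functions $\eta(9\rho_i)$ over the vertices of colour $c$ is supported in $O_c$. These four sums have no common zero, and normalizing them gives the $\chi_c$.

In the countable case $X$ can be taken countable. The mapping telescope of an exhaustion by finite subcomplexes is a locally finite polyhedron of dimension at most 3. Embed it properly in some $\RR^n$ and take an open regular neighbourhood $B'$. There is a homotopy equivalence $B'\to B$, which we make smooth with a partition of unity, and we pull back all data to $B'$.

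Finally, renumber so that $O_0$ contains a closed ball, and take a bump function $\beta:B\to[0,1]$ supported there and equal to $1$ on a smaller ball $B_0$. Multiply all $\chi_c$ by $1-\beta$, add $\beta$ to $\chi_0$, and normalize again. If $\dim H<2$, multiply $B$ and $Q$ by $\RR^2$.
\end{proof}

\subsection{Spaces of linear maps}

We use the theorem of Jarosz \cite{J88}: every real Banach space has an equivalent norm whose only surjective linear isometries are $\pm1$.

\begin{lemma}\label{spaces}
There are spaces $F$ and $L$ satisfying (L1)--(L3), with convenient smoothness in (L2). If $\g$ has a continuous norm, they can be chosen so that (L2) holds in Milnor's sense, $L$ is Banach or Fr\'echet when $V$ is, and $L$ is finite dimensional when $E$ and $V$ are.
\end{lemma}

\begin{proof}
Suppose first that $\g$ has a continuous norm. Together with the norm of $H$, it gives a continuous norm on $E$. Let $F$ be the dual Banach space of this normed space. Let $L$ be the space of linear maps $E\to V$ which are bounded on the unit ball, with the topology of uniform convergence on that ball. The evaluation is continuous and bilinear, hence smooth. If $\alpha\in V'$ and $\alpha(v)=1$, then $\xi\mapsto\alpha\circ\xi$ is a continuous left inverse of $f\mapsto f\otimes v$. This gives (L1), and (L3) is the theorem of Jarosz.

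In a chart of $\hat G$, the derivatives $b^{(n)}(k;X_1,\dots,X_n)v$ of $k\mapsto b_kv$ are jointly continuous, and multilinear in $X_1,\dots,X_n,v$. So for each continuous seminorm $\alpha$ on $V$ there are, locally in $k$, continuous seminorms $\alpha'$ and $\beta$ with
\[
\alpha\big(b^{(n)}(k;X_1,\dots,X_n)v\big)\le\beta(X_1)\cdots\beta(X_n)\,\alpha'(v).
\]
Apply the estimates of orders $n$, $n+1$ and $n+2$ to $v=\xi(e)$, with $e$ in the unit ball. By Taylor's formula, $b^{(n)}(k;X_1,\dots,X_n)\circ\xi\in L$ is jointly continuous, and its difference quotients in $k$ converge in $L$ to the term of order $n+1$. So the action on $L$ is smooth.

In general, apply the preceding construction to $H$ alone, obtaining a space $L_H$. Let $(f_\lambda)_{\lambda\in\Lambda}$ be a Hamel basis of $(\g^4)'$, and form the locally convex direct sums
\[
F=H'\oplus\bigoplus_\lambda\RR f_\lambda,\qquad
L=L_H\oplus\bigoplus_\lambda f_\lambda\otimes V.
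\]
Property (L1) follows as before. A smooth curve in $L$ lies locally in a finite partial sum, so both maps in (L2) take smooth curves to smooth curves. The space $F$ embeds continuously and densely in the Banach space $H'\oplus\ell^1(\Lambda)$. Restrict a Jarosz norm of this space to $F$. A bijective linear isometry of $F$ extends to one of the completion, so (L3) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD87} E.~Bedford, J.~Dadok, Bounded domains with prescribed group of automorphisms, Comment. Math. Helv. 62 (1987), 561--572.

\bibitem{DJNV} T.~Diez, B.~Janssens, K.-H.~Neeb, C.~Vizman, Central extensions of Lie groups preserving a differential form, arXiv:1906.03234.

\bibitem{Ga77} P.~L.~Garc\'ia, Gauge algebras, curvature and symplectic structure, J. Differential Geom. 12 (1977), 209--227.

\bibitem{G87} C.~G\"unther, The polysymplectic Hamiltonian formalism in field theory and calculus of variations I: the local case, J. Differential Geom. 25 (1987), 23--53.

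\bibitem{J88} K.~Jarosz, Any Banach space has an equivalent norm with trivial isometries, Israel J. Math. 64 (1988), 49--56.

\bibitem{K70} B.~Kostant, Quantization and unitary representations, Lecture Notes in Math. 170, Springer, 1970, 87--208.

\bibitem{KM97} A.~Kriegl, P.~W.~Michor, The Convenient Setting of Global Analysis, Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.

\bibitem{M72} J.~Marsden, Darboux's theorem fails for weak symplectic forms, Proc. Amer. Math. Soc. 32 (1972), 590--592.

\bibitem{N04} K.-H.~Neeb, Abelian extensions of infinite-dimensional Lie groups, Travaux Math. 15 (2004), 69--194.

\bibitem{NV03} K.-H.~Neeb, C.~Vizman, Flux homomorphisms and principal bundles over infinite dimensional manifolds, Monatsh. Math. 139 (2003), 309--333.

\bibitem{SZ87} R.~Saerens, W.~R.~Zame, The isometry groups of manifolds and the automorphism groups of domains, Trans. Amer. Math. Soc. 301 (1987), 413--429.

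\bibitem{S70} J.-M.~Souriau, Structure des syst\`emes dynamiques, Dunod, 1970.

\bibitem{TW87} G.~M.~Tuynman, W.~A.~J.~J.~Wiegerinck, Central extensions and physics, J. Geom. Phys. 4 (1987), 207--258.

\bibitem{V} C.~Vizman, Abelian extensions via prequantization, arXiv:0910.3906.

\bibitem{W04} J.~Winkelmann, Realizing connected Lie groups as automorphism groups of complex manifolds, Comment. Math. Helv. 79 (2004), 285--299.

\end{thebibliography}

\end{document}
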